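\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\BB}{\mathbf{B}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\wri}{\mathrm{wr}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{res}{Result}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{\textbf{\textsc{unifying the ado and colored invariants of links for every simple lie algebra}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
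\maketitle

\begin{abstract}
Willetts proved that the colored Jones polynomials of a knot determine its ADO polynomials. We extend this to all simple Lie algebras and to links. To a link with nonzero Alexander polynomial we attach an invariant with an expansion at every root of unity. Its constant term is the ADO invariant divided by a product of Alexander polynomials, and its $k$-th term has denominator the $(2k+1)$-th power of this product. We deduce that the colored invariants and the linking numbers determine the ADO invariants when the linking graph is connected. For $\mathfrak{sl}_2$ this fails for every disconnected linking matrix. We also settle the conjecture of Garoufalidis and Wheeler on lifts of colored knot invariants to a Habiro ring: it holds exactly for the simply laced Lie algebras, and a corrected form holds for all the others.
\end{abstract}

\section{Introduction}
\paragraph{Main results:}~\medskip

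A simple Lie algebra $\g$ gives two families of invariants of an ordered oriented link $L=L_1\cup\dots\cup L_\ell$ in $S^3$. The colored invariants $J_L(\lambda_1,\dots,\lambda_\ell)$ come from the simple modules of the quantum group at generic $q$. We give each component the zero framing and divide by the quantum dimension of the first color. The ADO invariants $ADO_{L,\zeta}$ come from the unrolled quantum group at a root of unity $q=\zeta$ \cite{ADO,GP,LV}.

For $\mathfrak{sl}_2$ and a knot, Willetts \cite{W} built one invariant that specializes both to the colored Jones polynomials and to the ADO polynomials divided by an Alexander polynomial; see also \cite{MW}. Garoufalidis and Wheeler \cite{GW} lifted the colored Jones polynomials to a relative Habiro ring, whose elements have expansions to all orders at all roots of unity. They conjectured such a lift for every $\g$. Fang and Zhou \cite{FZ} proved this for $\mathfrak{sl}_n$. Their main theorem does not identify the numerator of the constant term, which is expected in \cite{G+} to be a higher rank ADO invariant, and their bound on pole orders depends on a braid presentation. For links and $\mathfrak{sl}_2$, Rozansky \cite{R2} constructed the expansion at $q=1$, and Anghel \cite{An} constructed two universal invariants, one for each family.

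Let $Q$ be the root lattice, with $(\gamma,\gamma)=2$ for short roots. For a root $\gamma$ and $m\ge1$ put
\[ d_\gamma=(\gamma,\gamma)/2,\qquad m_\gamma=m/\gcd(m,d_\gamma). \]
Each component $L_i$ carries variables $t_i^\mu$, $\mu\in Q$, multiplicative in $\mu$. They span a Laurent polynomial ring $\Z[t^{\pm1}]$. Setting $t_i=q^\lambda$ means $t_i^\mu\mapsto q^{(\lambda,\mu)}$. For a knot, $A_L(s)$ is the Alexander polynomial. For $\ell\geq2$, $A_L(s_1,\dots,s_\ell)$ is $s_1-1$ times the multivariable Alexander polynomial, normalized in \eqref{alex}. Set
\[ D_{L,m}=\prod_{\gamma>0}A_L(t_1^{m_\gamma\gamma},\dots,t_\ell^{m_\gamma\gamma}). \]

\begin{res}
For every $\g$ and every link with $A_L\neq0$ there is an invariant $F_L$, in a ring of Habiro type, whose expansion at any root of unity $\zeta$ of order $m$ is
\[ F_{L,\zeta}=\frac{ADO_{L,\zeta}}{D_{L,m}}+\sum_{k\ge1}\frac{P_{\zeta,k}}{D_{L,m}^{2k+1}}\,(q-\zeta)^k,\qquad P_{\zeta,k}\in\Z[\zeta][t^{\pm1}]. \]
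For a knot $K$, setting $t=q^\lambda$ in $F_K$ gives $J_K(\lambda)$ for all dominant $\lambda$.\\
(Detailed version: Theorems \ref{factor} and \ref{invariance}, Corollary \ref{GWyes}.)
\end{res}

The exponent $2k+1$ is that of Rozansky's theorem for $\mathfrak{sl}_2$ at $q=1$ \cite{R1}. For a knot and $\zeta=1$, the constant term is the Melvin--Morton--Rozansky formula \cite{BG}.

Let $l_{ij}$ be the linking numbers. The \emph{linking graph} has vertices $1,\dots,\ell$ and an edge $ij$ when $l_{ij}\neq0$. As in \cite{R2}, $L$ is \emph{algebraically connected} if this graph is connected. Every knot is.

\begin{res}
Among links with given linking numbers and connected linking graph, the colored invariants determine all the ADO invariants, for every $\g$. For $\g=\mathfrak{sl}_2$ this is false for every choice of linking numbers with disconnected graph.\\
(Detailed version: Theorem \ref{determine} and Proposition \ref{sharp}.)
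\end{res}

\begin{res}
The conjecture of Garoufalidis and Wheeler holds if and only if $\g$ is simply laced. In the other types it fails for the trefoil, and it becomes true when the $m$-th powers in its denominators are replaced by $m_\gamma$-th powers.\\
(Detailed version: Corollary \ref{GWyes} and Proposition \ref{GWno}.)
\end{res}

\begin{rem}
The two links in each counterexample of Result 2 differ by reversing some components. We do not know whether, for a disconnected linking graph, the colored invariants determine the ADO invariants up to such reversals. We construct no unified invariant when $A_L=0$.
\end{rem}

\paragraph{Summary of the paper:}~\medskip

Section \ref{secADO} writes the braiding of Verma modules in terms of the coproduct alone, in the spirit of \cite{GK}. This avoids root by root formulas for the $R$-matrix. At a root of unity a Verma module is free of finite rank over a polynomial ring, the Frobenius center, and the ADO invariant is a trace on the fibre at the origin.

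Section \ref{secUnif} shows that near a root of unity a braid acts as a differential operator over this ring, composed with a substitution whose linear part is a sum of Burau matrices. Such operators have rational graded traces. This strategy goes back to Rozansky \cite{R1,R2}. It is used at roots of unity in \cite{MW,GW} for $\mathfrak{sl}_2$, and in \cite{FZ}, with nonlinear substitutions, for $\mathfrak{sl}_n$.

Section \ref{secCol} recovers the colored invariants one component at a time, as in \cite{R2}, and shows that each step can be inverted. This proves invariance and the first half of Result 2. Section \ref{secComp} contains an example and the counterexamples.

\section{The ADO invariants of a link}\label{secADO}

We recall an integral form of the quantum group, describe the action of braids on its Verma modules, and specialize to roots of unity.

\subsection{The integral quantum group}

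Let $q=v^2$ and $\Z_v=\Z[v^{\pm1}]$. Let $U$ be the quantum group over $\Q(v)$, generated by $E_\alpha,F_\alpha$ for $\alpha$ simple and $K_\mu$ for $\mu\in Q$. The element $K_\mu$ acts on weight $\nu$ by $v^{(\mu,\nu)}$, and
\[ \Delta E_\alpha=1\otimes E_\alpha+E_\alpha\otimes K_\alpha,\qquad \Delta F_\alpha=K_{-\alpha}\otimes F_\alpha+F_\alpha\otimes1. \]
(The variable called $q$ in \cite{W} is our $v$.) A reduced word for the longest element of the Weyl group $W$, with Lusztig's automorphisms $T_\alpha$, gives root vectors $E_\gamma,F_\gamma$ for the $N$ positive roots. Put
\[ e_\gamma=(v^{d_\gamma}-v^{-d_\gamma})E_\gamma,\qquad f_\gamma=(v^{d_\gamma}-v^{-d_\gamma})F_\gamma. \]
Let $e^{\mathbf n},f^{\mathbf n}$ be the monomials in these elements, ordered as in the product formula for the $R$-matrix. Let $B^+$ and $B$ be their $\Z_v$-spans. We use the following standard facts; see \cite[\S\S9, 12]{DP}, \cite[\S5]{HL} and \cite[Ch.~6, 8]{Ja}.

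\begin{itemize}
\item[(U1)] The elements $f^{\mathbf n}K_\mu e^{\mathbf k}$ form a basis of a Hopf $\Z_v$-subalgebra $\mathcal U$, stable under all $T_\alpha^{\pm1}$. The submodules $B$ and $B^+$ are subalgebras and do not depend on the reduced word.
\item[(U2)] The ordered monomials in any final segment of the $f_\gamma$ span a subalgebra.
\item[(U3)] There is a pairing of $U^{\ge0}$ with $U^{\le0}$ such that $\langle K_\mu x,K_\nu y\rangle=v^{(\mu,\nu)}\langle x,y\rangle$ for $x\in U^+$, $y\in U^-$. For $x\in U^{\geq0}$, $y\in U^{\le0}$ it satisfies the equivalent identities
\begin{align}
\textstyle\sum x_{(1)}y_{(1)}\langle x_{(2)},y_{(2)}\rangle&=\textstyle\sum\langle x_{(1)},y_{(1)}\rangle\, y_{(2)}x_{(2)},\label{double1}\\
xy&=\textstyle\sum\langle x_{(1)},y_{(1)}\rangle\langle S^{-1}x_{(3)},y_{(3)}\rangle\, y_{(2)}x_{(2)}.\label{double2}
\end{align}
We have $\langle e^{\mathbf n},f^{\mathbf k}\rangle=0$ for $\mathbf n\neq\mathbf k$, and $\langle e^{\mathbf n},f^{\mathbf n}\rangle$ is a unit times $\prod_\gamma\prod_{k=1}^{n_\gamma}(1-q^{kd_\gamma})$.
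\end{itemize}

Grade $B$ by $|f_\gamma|=\gamma$. Write $\Delta b=\sum b'K_{-|b''|}\otimes b''$ and set $r(b)=\sum b'\otimes b''\in B\otimes B$. The map $r$ is coassociative.

\subsection{A braid formula}

Let $\Lambda=\Z_v[t^{\pm1}]$. Let $\BB_n=B^{\otimes n}\otimes\Lambda$, and let $\iota_a$ embed $B$ as the $a$-th factor. Make $\BB_n$ an algebra by requiring that the $\iota_a$ be multiplicative and that
\[ \iota_1(b_1)\cdots\iota_n(b_n)=b_1\otimes\dots\otimes b_n,\qquad \iota_{a'}(x)\iota_a(y)=v^{(|x|,|y|)}\iota_a(y)\iota_{a'}(x)\quad(a<a'). \]
Then $r:B\to\BB_2$ is multiplicative.

To remove signs at roots of unity we twist this product by an Euler form, as is usual for Hall algebras. Order the simple roots. Define a bilinear form on $Q$ by $\omega(\alpha,\alpha)=d_\alpha$ and, for $\alpha<\alpha'$, $\omega(\alpha,\alpha')=(\alpha,\alpha')$ and $\omega(\alpha',\alpha)=0$. Then
\begin{equation}\label{euler}
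\omega(\mu,\nu)+\omega(\nu,\mu)=(\mu,\nu),\qquad \omega(\gamma,Q)\subset d_\gamma\Z\quad\text{for every root }\gamma.
\end{equation}
The inclusion is clear for simple roots. It follows for $\gamma=\sum c_\alpha\alpha$ because the coefficients $c_\alpha d_\alpha/d_\gamma$ of $\gamma^\vee$ are integers. On $B$ and $\BB_n$ put $x*y=v^{\omega(|x|,|y|)}xy$. The maps $r$ and $\iota_a$ are multiplicative for $*$. We identify $\BB_n$ with the $n$-th tensor power of $\BB_1$ through $\iota_1(b_1)*\dots*\iota_n(b_n)$.

Define operators on $\BB_2$ by
\[ \Gamma_a(b\otimes y)=r(b)*\iota_a(y)\quad(a=1,2),\qquad \theta_i(b\otimes y)=t_i^{-|y|}\,b\otimes y. \]
For each $a$, $r(b)$ is $\iota_a(b)$ plus terms of smaller degree in the $a$-th factor. So $\Gamma_1$ and $\Gamma_2$ are bijective by triangularity, and we can set
\[ c_i=\Gamma_1\theta_i\Gamma_2^{-1}. \]

Let $\beta$ be a braid on $n$ strands with closure $L$, whose first strand lies on $L_1$. Let $n_i$ be the number of strands of $L_i$ and $\wri_i$ its self-writhe. Then $\kappa_i=(n_i-1-\wri_i)/2$ is an integer. Let $c(\beta)$ be the operator on $\BB_n$ obtained by placing $c_i^{\pm1}$ at each crossing of sign $\pm$ whose overpassing strand lies on $L_i$. Let $\pr$ project the first factor to degree $0$. With $\rho$ the half sum of the positive roots, define
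\begin{equation}\label{defZ}
Z_\beta(z)=\prod_i t_i^{2\kappa_i\rho}\sum_\mu z^{\hgt\mu}q^{-(\rho,\mu)}\tr\big(\pr\, c(\beta)\,\big|\,(\BB_n)_\mu\big)\in\Lambda[[z]].
\end{equation}

\begin{prop}\label{verma}
Color each $L_i$ by the Verma module $M_{\lambda_i}$ of integral highest weight $\lambda_i$. Take the Reshetikhin--Turaev partial trace of $\beta$, with the highest weight vector on the first strand and the framings corrected to zero, and grade it by $z^{\hgt}$. The result is $q^{\varphi(\lambda)}Z_\beta(z)$ at $t_i=q^{\lambda_i}$, where
\[ \varphi(\lambda)=\sum_{i<j}l_{ij}(\lambda_i,\lambda_j)+\sum_{i\ge2}(\lambda_i,\rho). \]
\end{prop}

\begin{proof}
Let $1_\lambda$ be the highest weight vector. Send $\iota_1(x)\iota_2(y)$ to $v^{-(\lambda,|y|)}x1_\lambda\otimes y1_{\lambda'}$ in $M_\lambda\otimes M_{\lambda'}$. Then $b\in B$ acts by left multiplication by $r(b)$. The braiding $\check R$ commutes with this action, and
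\[ \check R(1_\lambda\otimes y1_{\lambda'})=v^{(\lambda,\lambda'-|y|)}\,y1_{\lambda'}\otimes1_\lambda. \]
So $\check R$ sends $r(b)\iota_2(y)$ to $v^{(\lambda,\lambda')}q^{-(\lambda,|y|)}r(b)\iota_1(y)$. The same holds with $*$. Thus $\check R=v^{(\lambda,\lambda')}c_i$ at $t_i=q^\lambda$.

For $n$ factors, rescale by $v^{-(\lambda,|b_a|)}$ for every factor $b_a$ and every color $\lambda$ to its left. Since $c_i$ preserves degrees, the same formula holds at each crossing. Finally the pivot $K_{2\rho}$ acts on $y1_\lambda$ by $q^{(\rho,\lambda-|y|)}$, and the twist is $v^{(\lambda,\lambda+2\rho)}$. Collecting these scalars gives the statement.
\end{proof}

\begin{lemma}\label{even}
The coefficients of $Z_\beta$ lie in $\Z[q^{\pm1},t^{\pm1}]$.
\end{lemma}

\begin{proof}
Write the Serre relation for $\alpha,\alpha'$ in terms of $*$, and let $p=1-(\alpha,\alpha')/d_\alpha$. Up to a common factor and a sign, its $k$-th coefficient is $v^{k(\omega(\alpha,\alpha')-\omega(\alpha',\alpha))}$ times a quantum binomial lying in $v^{d_\alpha k(p-k)}\Z[q^{\pm1}]$. These two exponents of $v$ have the same parity. Also $\iota_{a'}(x)*\iota_a(y)=q^{\omega(|x|,|y|)}\iota_a(y)*\iota_{a'}(x)$ for $a<a'$. Hence the $*$-monomials in the $\iota_a(F_\alpha)$ span a $\Q(q)$-form of $\BB_n\otimes\Q(v)$. The maps $r$, $\Gamma_a$ and $c(\beta)$ are defined over it, so the traces are even in $v$.
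\end{proof}

Let $\psi(s_1,\dots,s_\ell)$ be the colored Burau matrix of $\beta$. It is defined like $c(\beta)$, with $c_i$ replaced by
\begin{equation}\label{burau}
\mathbf e_a\mapsto(1-s_i^{-1})\mathbf e_a+\mathbf e_{a+1},\qquad \mathbf e_{a+1}\mapsto s_i^{-1}\mathbf e_a .
\end{equation}
Let $\psi'$ be $\psi$ without its first row and column, and put
\begin{equation}\label{alex}
A_L(s)=\prod_i s_i^{-\kappa_i}\det(1-\psi'(s)).
\end{equation}
For a knot this is the symmetric Alexander polynomial with $A_L(1)=1$. For $\ell\ge2$ it is $s_1-1$ times the multivariable Alexander polynomial, up to a unit \cite{Bi,R1,R2}. Writing $\doteq$ for equality up to a unit, the Torres formula \cite{To} reads
\begin{equation}\label{torres}
A_L(s_1,\dots,s_{\ell-1},1)\doteq\Big(\prod_{i<\ell}s_i^{l_{i\ell}}-1\Big)A_{L\setminus L_\ell}(s_1,\dots,s_{\ell-1}).
\end{equation}

\subsection{Roots of unity and the ADO invariants}

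Fix $m\ge1$, and let $\pi=\Phi_m(q)$ be the cyclotomic polynomial. Put $g_\gamma=f_\gamma^{m_\gamma}$. Let $C\subset B$ be spanned by the $f^{\mathbf n}$ with $m_\gamma\mid n_\gamma$ for all $\gamma$. Let $I\subset B$ be spanned by those with $n_\gamma\ge m_\gamma$ for some $\gamma$. The next proposition is classical for most orders \cite{DKP}. We need it for all $m$, so we give a proof. It uses the untwisted product.

\begin{prop}\label{center}
Modulo $\pi$:
\begin{itemize}
\item[(a)] $g_\gamma$ commutes with $B^+$, and $g_\gamma b=v^{m_\gamma(\gamma,|b|)}bg_\gamma$ for $b\in B$;
\item[(b)] $r(C)\subset C\otimes C$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Grade $U$ by $Q/2Q$, with $\|E_\alpha\|=0$ and $\|F_\alpha\|=\|K_\alpha\|=\alpha$. The formulas for $T_\alpha$ show that $\|T_\alpha x\|=s_\alpha\|x\|$. We claim that
\[ g_\gamma x\equiv v^{m_\gamma(\gamma,\|x\|)}xg_\gamma\pmod\pi\qquad\text{for homogeneous }x\in\mathcal U. \]
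This makes sense because $q^{m_\gamma(\gamma,Q)}\equiv1$. By (U1) we may apply the $T_\alpha^{\pm1}$ and assume that $\gamma=\alpha$ is simple. The claim is clear for $x=K_\mu$.

By the $q$-binomial theorem, $\Delta g_\alpha\equiv K_{-m_\alpha\alpha}\otimes g_\alpha+g_\alpha\otimes1$. By (U3), $g_\alpha$ pairs to zero with $\mathcal U\cap U^{\ge0}$ modulo $\pi$. So \eqref{double1} gives $xg_\alpha\equiv g_\alpha x$ for $x\in B^+$. In the same way $e_\alpha^{m_\alpha}$ commutes with $B$.

For $x\in B$, choose a reduced word starting with $s_\alpha$. Then $B$ is generated by $f_\alpha$, for which the claim is clear, and by elements $T_\alpha b$ with $b\in B$. Now $T_\alpha^{-1}g_\alpha$ is a unit times $K_{\pm m_\alpha\alpha}e_\alpha^{m_\alpha}$, which commutes with $b$ up to $v^{m_\alpha(\alpha,|b|)}$. Applying $T_\alpha$ proves the claim.

(b) As $\pi$ is monic with simple roots, we may work over $\C$ with $v$ a root of $\pi$. By (a), $C$ is a subalgebra, $I$ is the ideal generated by the $g_\gamma$, and $B$ is a free $C$-module on the \emph{reduced} monomials, those with all $n_\gamma<m_\gamma$. By (U3), $I$ is the orthogonal of $B^+$. Write $\bar b$ for the class in $B/I$, and consider the graded subalgebras
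\[ C'=\Big\{y:\sum\overline{y'}\otimes y''=1\otimes y\Big\},\qquad C''=\Big\{y:\sum y'\otimes\overline{y''}=y\otimes1\Big\}. \]

Apply \eqref{double2} to $y=g_\gamma$ and $x\in B^+$ of weight $\nu\neq0$. Since $xy=yx$, the component in $\bigoplus_\mu BK_\mu$ vanishes. On the right side this component consists of the terms where $x_{(2)}$ has weight $0$. Those where $x_{(1)}$ has weight $\nu_1$ lie in $BK_{2\nu_1-\nu}$, so they vanish for each $\nu_1$ separately. The cases $\nu_1=\nu$ and $\nu_1=0$ give
\[ \sum\langle x,y'\rangle y''=0,\qquad \sum y'\langle S^{-1}x,y''\rangle=0. \]
The map $S^{-1}$ is a bijection from $B^+_\nu$ to $K_{-\nu}B^+_\nu$. Hence $g_\gamma\in C'\cap C''$, and $C\subset C'\cap C''$.

Conversely, let $y=\sum c_{\mathbf n}f^{\mathbf n}\in C'$ be homogeneous, with $c_{\mathbf n}\in C$ and $f^{\mathbf n}$ reduced. Take $\mu$ of maximal height among the degrees $|f^{\mathbf n}|$ with $c_{\mathbf n}\ne0$. The part of $\sum\overline{y'}\otimes y''$ of degree $\mu$ in the first factor is $\sum_{|f^{\mathbf n}|=\mu}\pm\overline{f^{\mathbf n}}\otimes c_{\mathbf n}\neq0$. So $\mu=0$, and $C'=C$. Likewise $C''=C$. Coassociativity gives $r(C')\subset C'\otimes B$ and $r(C'')\subset B\otimes C''$, which proves (b).
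\end{proof}

Let $\zeta$ have order $m$ and set $v=\xi$, where $\xi^2=\zeta$. By the proposition, $r(I)\subset I\otimes B+B\otimes I$. So $\Gamma_1$, $\Gamma_2$ and $c(\beta)$ act on the module $(B/I)^{\otimes n}$, which has finite rank. Put $2\rho_m=\sum_{\gamma>0}m_\gamma\gamma$.

\begin{defn}
$\displaystyle ADO_{L,\zeta}=\prod_it_i^{2\kappa_i(\rho-\rho_m)}\sum_\mu\zeta^{-(\rho,\mu)}\tr\big(\pr\, c(\beta)\,\big|\,((B/I)^{\otimes n})_\mu\big).$
\end{defn}

This is the usual invariant. The Verma modules of the unrolled restricted quantum group \cite{GP,LV} are the spaces $(B/I)1_\lambda$, for complex weights $\lambda$. Their braiding has the two properties used in the proof of Proposition \ref{verma}. The pivot is $K_{2\rho-2\rho_m}$, and $K_{2\rho_m}$ acts by a scalar because $(2\rho_m,\alpha)=2m_\alpha d_\alpha$ for simple $\alpha$. So that proof shows that $L$, cut open along $L_1$, acts by $ADO_{L,\zeta}$ at $t_i=\zeta^{\lambda_i}$, times $\zeta^{\varphi(\lambda)-\sum_{i\ge2}(\lambda_i,\rho_m)}$. The formula also covers the small orders usually excluded. For instance $ADO_{L,1}=1$.

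\section{The unified form}\label{secUnif}

We show that near each root of unity $Z_\beta(z)$ has rational coefficients in $z$, so that we can set $z=1$. At this stage everything may depend on $\beta$. We keep $m$ and $\pi$ fixed.

\subsection{Differential operators and their traces}

Let $\phi:P\to P'$ be a homomorphism of polynomial rings over a commutative ring. Let $V,V'$ be free modules over $P,P'$, and let $T:V\to V'$ be linear over the ground ring. For $f\in P$ put
\[ \ad_fT=Tf-\phi(f)T. \]
The operations $\ad_f$ commute with each other. We say that $T$ has \emph{order $\le d$} with \emph{symbol} $\phi$ if all its $(d+1)$-fold commutators vanish. Order $0$ means $\phi$-semilinear.

Suppose now that $P'=P$ is graded, with variables $x_i$ of degrees $a_i>0$ generating the ideal $\m$. Suppose that $V'=V$ is graded of finite rank over $P$, and that $\phi$ and $T$ preserve degrees. Put
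\[ \tr_zT=\sum_az^a\tr(T|V_a),\qquad D(z)=\det\big(1-z^{\deg}\phi\,\big|\,\m/\m^2\big). \]

\begin{lemma}\label{trace}
If $T$ has order $\le d$, then $D(z)^{d+1}\tr_zT$ is a polynomial in $z$. If $d=0$, it equals $\tr_z(T\,|\,V/\m V)$.
\end{lemma}

\begin{proof}
If $d=0$, then $T$ preserves the $\m$-adic filtration. The associated graded module is $\mathrm{Sym}(\m/\m^2)\otimes V/\m V$, where $T$ acts as a tensor product. The trace on the first factor is $1/D(z)$.

In general, choose a homogeneous basis of $V$ and take the diagonal entries of $T$. This reduces us to $V=P$. Let $\partial^{[b]}$ be the divided partial derivatives. Taylor's formula gives $Tf=\sum_b\phi(\partial^{[b]}f)\ad_x^bT$ as operators. Evaluating at $1$,
\[ T=\sum_{|b|\le d}p_b\,\phi\,\partial^{[b]},\qquad p_b\in P. \]
For $p\in P$ let $\tau_b(p)=\tr_z(p\,\phi\,\partial^{[b]})$, where only the degree preserving part contributes. Extend $\tau_b$ linearly over polynomials in $z$ and over $1/D$. We have $\tr_z(x_iX)=z^{a_i}\tr_z(Xx_i)$ for any operator $X$. So, with $u_i=x_i-z^{a_i}\phi(x_i)$,
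\[ \tau_b(u_ip)=z^{a_i}\tau_{b-\mathbf e_i}(p), \]
where the right side is $0$ if $b_i=0$. Also $\tau_0(1)=1/D$, and $\tau_b(1)=0$ for $b\ne0$ because $\phi\,\partial^{[b]}$ lowers degrees. Hence $\tau_b(u^c)=\delta_{bc}\,z^{\deg x^b}/D$.

It remains to see that $P$ lies in the algebra $\mathcal R$ generated by $z$ and the $u_i/D$, for then $D^{|b|+1}\tau_b(p)$ is a polynomial. Write $D=\prod_aD_a$, where $D_a$ comes from the variables of degree $a$. We show by induction on $a_i$ that $x_i\in(\prod_{a>a_i}D_a)\mathcal R$. By Cramer's rule, $D_{a_i}x_i$ is a combination, with coefficients polynomial in $z$, of the $u_j$ and of products of variables of degree less than $a_i$. All of these lie in $(\prod_{a\ge a_i}D_a)\mathcal R$. Divide by $D_{a_i}$.
\end{proof}

\begin{defn}
Over the ground ring $\Lambda$, an operator $T$ has \emph{level $\ge\sigma$} if, for every $d\ge0$, its $d$-fold commutators are divisible by $\pi^{\lceil(d+\sigma)/2\rceil}$. The condition is void when this exponent is negative. We call $T$ \emph{admissible} if it has level $\ge0$.
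\end{defn}

An admissible operator has order $\le2k$ modulo $\pi^{k+1}$. An operator of order $\le k$ has level $\ge-k$. We use four rules.
\begin{itemize}
\item It suffices to test commutators with the variables, since $\ad_{fg}T=(\ad_fT)g+\phi(f)\ad_gT$.
\item Applying $\ad_f$ raises the level by $1$, and multiplying by $\pi$ raises it by $2$. So the level depends only on $\phi$ modulo $\pi$.
\item Levels add under composition and tensor product, and so do orders. This follows from the Leibniz rule $\ad_f(T'T)=T'\ad_fT+(\ad_{\phi(f)}T')T$. The symbols compose.
\item If $T$ is admissible and $T,\phi$ are bijective, then $T^{-1}$ is admissible with symbol $\phi^{-1}$. To see this, iterate $\ad_{\phi(f)}T^{-1}=-T^{-1}(\ad_fT)T^{-1}$.
\end{itemize}

\subsection{The braid operators are admissible}

In this subsection all products are twisted products, and we omit $*$. By Proposition \ref{center}(a) and \eqref{euler}, modulo $\pi$,
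\[ \iota_a(g_\gamma)\,\eta\equiv q^{m_\gamma\omega(\gamma,|\eta|)}\eta\,\iota_a(g_\gamma)\equiv\eta\,\iota_a(g_\gamma)\qquad(\eta\in\BB_n). \]
The ordered monomials in the $\iota_a(f_\gamma)$ form a basis of $\BB_n$. Let the variable $x_{\gamma,a}$, of degree $m_\gamma\gamma$, act on this basis by raising the exponent of $\iota_a(f_\gamma)$ by $m_\gamma$. Then $\BB_n$ is free of finite rank over $P_n=\Lambda[x_{\gamma,a}]$. Modulo $\pi$, $x_{\gamma,a}$ is multiplication by $\iota_a(f_\gamma)^{m_\gamma}$. So by Proposition \ref{center}(b), $r(f_\gamma)^{m_\gamma}$ acts on $\BB_2$ modulo $\pi$ as a homogeneous polynomial
\[ y_\gamma\in x_{\gamma,1}+x_{\gamma,2}+\m^2. \]

\begin{lemma}\label{left}
Let $\mathsf L_b$ be left multiplication by $b\in\BB_2$. Its $d$-fold commutators, for the identity symbol, are divisible by $\pi^d$.
\end{lemma}

\begin{proof}
List the $\iota_a(f_\gamma)$ in order as $Y_1,\dots,Y_{2N}$. By (U2), the ordered monomials in $Y_i,\dots,Y_{2N}$ span a subalgebra $\BB^{\ge i}$. We prove the lemma for $\BB^{\geq i}$ by descending induction, starting from $\BB^{\ge2N+1}=\Lambda$.

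Let $Y=Y_i=\iota_a(f_\gamma)$ and $g=Y^{m_\gamma}$, so that $\BB^{\ge i}=\Lambda[Y]\otimes\BB^{\ge i+1}$. Put $b_0=b$ and $b_{k+1}=b_kg-gb_k$. Then $b_k\in\pi^k\BB^{\ge i}$ and $bg^e=\sum_k\binom ekg^{e-k}b_k$. For $0\le s<m_\gamma$ write $b_kY^s=\pi^k\sum_{s'}Y^{s'}b_{k,s,s'}$ with $b_{k,s,s'}\in\BB^{\ge i+1}$. For $\eta\in\BB^{\ge i+1}$,
\[ \mathsf L_b(g^eY^s\eta)=\sum_{k,s'}\pi^k\binom ekg^{e-k}Y^{s'}\,b_{k,s,s'}\eta. \]
So $\mathsf L_b$ is a locally finite sum of operators $\pi^k\,\partial\otimes\mathsf L_{b'}$, where $\partial$ has order $\le k$ on $\Lambda[Y]$ and $b'\in\BB^{\ge i+1}$. Take $d_1$ commutators in the first factor and $d_2$ in the second. The result vanishes if $d_1>k$, and is otherwise divisible by $\pi^{k+d_2}$, hence by $\pi^{d_1+d_2}$.
\end{proof}

\begin{prop}\label{admissible}
The operator $c(\beta)$ is admissible. Its symbol is a graded automorphism of $P_n$ whose linear part acts on $x_{\gamma,1},\dots,x_{\gamma,n}$ by the Burau matrix $\psi(t^{m_\gamma\gamma})$.
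\end{prop}

\begin{proof}
Fix $\gamma$ and write $y=y_\gamma$, $\mathsf L=\mathsf L_{r(f_\gamma)}$. Consider
\[ \Xi_\gamma:\Lambda[f_\gamma]\otimes\BB_2\to\BB_2,\qquad f_\gamma^e\otimes\eta\mapsto\mathsf L^e\eta. \]
We claim that $\Xi_\gamma$ is admissible, for the symbol that sends the variable of $\Lambda[f_\gamma]$ to $y$ and fixes $P_2$.

The operator $\mathsf L^{m_\gamma}-y$ is divisible by $\pi$, so it has level $\ge1$ by Lemma \ref{left}. Put $H_0=1$ and
\[ H_{k+1}=\mathsf L^{m_\gamma}H_k-H_ky=(\mathsf L^{m_\gamma}-y)H_k-\ad_yH_k. \]
By induction $H_k$ has level $\ge k$. The binomial formula gives, for $0\le s<m_\gamma$,
\[ \Xi_\gamma(f_\gamma^{m_\gamma e+s}\otimes\eta)=\sum_kH_k\binom eky^{e-k}\mathsf L^s\eta. \]
The map $f_\gamma^{m_\gamma e+s}\otimes\eta\mapsto\binom eky^{e-k}\mathsf L^s\eta$ has level $\ge-k$. Indeed it is built from a divided derivative of order $k$, the admissible operators $\mathsf L^s$, and the semilinear map $x^e\otimes\eta\mapsto y^e\eta$. This proves the claim.

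Now $\BB_1=\bigotimes_\gamma\Lambda[f_\gamma]$, and $\Gamma_a$ is the composite of the semilinear map $1\otimes\iota_a$ with the maps $\Xi_\gamma$, each tensored with an identity. So $\Gamma_a$ is admissible, with symbol $x_{\gamma,1}\mapsto y_\gamma$, $x_{\gamma,2}\mapsto x_{\gamma,a}$. This symbol is graded with invertible linear part, so it is an automorphism. The map $\theta_i$ is semilinear. Hence $c_i^{\pm1}$ is admissible. The linear part of the symbol of $c_i$ fixes $x_{\gamma,1}+x_{\gamma,2}$ and sends $x_{\gamma,2}$ to $t_i^{-m_\gamma\gamma}x_{\gamma,1}$. This is \eqref{burau}.
\end{proof}

\subsection{The ring and the factorization at roots of unity}

Assume $A_L\neq0$.

\begin{defn}
Let $\mathcal H_L$ be the ring of Galois equivariant families
\[ G_\zeta\in\Z[\zeta][t^{\pm1},D_{L,m}^{-1}][[q-\zeta]], \]
indexed by the roots of unity $\zeta$, with $m$ the order of $\zeta$, that satisfy the following gluing condition. Let $p$ be prime, let $\zeta'$ have order $pm$, and let $\zeta'/\zeta$ have $p$-power order. Then $G_\zeta$ and $G_{\zeta'}$ have the same image in the $(p,q-\zeta')$-adic completion of $\Z[\zeta'][q^{\pm1},t^{\pm1},D_{L,pm}^{-1}]$.
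\end{defn}

The image of $G_\zeta$ is defined. Indeed $\zeta-\zeta'$ is topologically nilpotent, and $D_{L,m}$ is invertible in the completion because $(pm)_\gamma\in\{m_\gamma,pm_\gamma\}$ and $A_L(s^p)\equiv A_L(s)^p\pmod p$.

The operator in \eqref{defZ} is $q^{-(\rho,\deg)}\,\pr\,c(\beta)$. Its first factor is semilinear, with symbol congruent to the identity because $(\rho,\gamma)\in d_\gamma\Z$. The projection $\pr$ is semilinear for $x_{\gamma,1}\mapsto0$. So the operator is admissible, and the determinant in Lemma \ref{trace} is
\[ D_m(z)=\prod_{\gamma>0}\det\big(1-z^{m_\gamma\hgt\gamma}\,\psi'(t^{m_\gamma\gamma})\big),\qquad D_m(1)=\prod_it_i^{2\kappa_i\rho_m}\,D_{L,m}. \]
Apply Lemma \ref{trace} over $\Lambda/\pi^{k+1}$ and use Lemma \ref{even}. We get polynomials $N_{m,k}\in\Z[q^{\pm1},t^{\pm1}][z]$ with
\begin{equation}\label{rational}
D_m(z)^{2k+1}Z_\beta(z)\equiv N_{m,k}(z)\pmod{\Phi_m(q)^{k+1}}.
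\end{equation}
These congruences are compatible as $k$ varies. Define $F_{\beta,\zeta}$ to be the series in $q-\zeta$ congruent to $N_{m,k}(1)/D_m(1)^{2k+1}$ modulo $(q-\zeta)^{k+1}$ for all $k$.

\begin{thm}[Factorization]\label{factor}
The family $F_\beta=(F_{\beta,\zeta})_\zeta$ lies in $\mathcal H_L$, and
\[ F_{\beta,\zeta}=\sum_{k\ge0}\frac{P_{\zeta,k}}{D_{L,m}^{2k+1}}(q-\zeta)^k,\qquad P_{\zeta,k}\in\Z[\zeta][t^{\pm1}],\qquad P_{\zeta,0}=ADO_{L,\zeta}. \]
\end{thm}

\begin{proof}
The form of the expansion and Galois equivariance follow from the definition. At $v=\xi$ we have $\BB_n/\m\BB_n=(B/I)^{\otimes n}$, so the case $d=0$ of Lemma \ref{trace} gives $P_{\zeta,0}=ADO_{L,\zeta}$.

For gluing, work modulo a power of $(p,q-\zeta')$. There $\Phi_m(q)$ and $\Phi_{pm}(q)$ are both nilpotent. So for large $k$, \eqref{rational} gives an equality of polynomials
\[ D_{pm}(z)^{2k+1}N_{m,k}(z)=D_m(z)^{2k+1}N_{pm,k}(z). \]
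Set $z=1$.
\end{proof}

\section{Colored invariants and invariance}\label{secCol}

We pass from $F_\beta$ to the colored invariants by replacing Verma modules with simple modules, one component at a time. Then we invert this process.

\subsection{Recovering the colored invariants}

Fix $\zeta=\xi^2$ of order $m$, and extend scalars to the local ring $\C[v]_{(v-\xi)}$. For dominant $\lambda$ let $V_\lambda$ be the simple quotient of $M_\lambda$. The kernel of the map $B\to V_\lambda$, $b\mapsto b1_\lambda$, is a graded direct summand, because the image is free. Let $\varepsilon_\lambda$ be a graded idempotent of $B$ with this kernel.

Let $0\le j\le\ell$ and $L^{(j)}=L_1\cup\dots\cup L_j$. Fix dominant weights $\lambda_i$ for $i>j$. Define $Z^{(j)}(z)$ by \eqref{defZ}, with two changes for each $i>j$: set $t_i=q^{\lambda_i}$, and compose $c(\beta)$ with $\varepsilon_{\lambda_i}$ in every factor lying on $L_i$. Proposition \ref{verma} then holds for $Z^{(j)}$, with these components colored by $V_{\lambda_i}$. In particular $Z^{(\ell)}=Z_\beta$, and $Z^{(0)}$ is a polynomial in $z$ with
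\[ F^{(0)}:=Z^{(0)}(1)=q^{-\varphi(\lambda)}J_L(\lambda_1,\dots,\lambda_\ell). \]

\begin{lemma}\label{mixed}
Let $j\ge1$ and $A_{L^{(j)}}\neq0$. Modulo each power of $q-\zeta$, the series $Z^{(j)}(z)$ is a polynomial in $z$ divided by a power of the polynomial $D_m(z)$ of the sub-braid defining $L^{(j)}$. Setting $z=1$ therefore gives
\[ F^{(j)}\in\C[t_1^{\pm1},\dots,t_j^{\pm1},D_{L^{(j)},m}^{-1}][[q-\zeta]]. \]
\end{lemma}

\begin{proof}
Since $\varepsilon_\lambda$ vanishes in large degrees, it has finite order for the symbol sending all variables to $0$. So Lemma \ref{trace} applies modulo each power of $\pi$. Its determinant involves the submatrices of $\psi'(t^{m_\gamma\gamma})$ indexed by the strands of $L^{(j)}$. For $i>j$ we have $t_i^{m_\gamma\gamma}\equiv1\pmod\pi$, and we may change the symbol modulo $\pi$ so that these entries equal $1$.

When $s_i=1$ for all $i>j$, formula \eqref{burau} shows that the basis vectors of the strands outside $L^{(j)}$ span an invariant subspace. The quotient is the Burau representation of the sub-braid. This identifies the determinant.
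\end{proof}

Write $w\cdot\lambda=w(\lambda+\rho)-\rho$. For $\mu\in Q$ put $\chi_j^\mu=q^{(\rho,\mu)}\prod_{i\neq j}t_i^{l_{ij}\mu}$, where $t_i=q^{\lambda_i}$ for $i>j$.

\begin{prop}\label{recursion}
We have $F^{(0)}=F^{(1)}|_{t_1=q^{\lambda_1}}$. Let $j\ge2$, and suppose that $A_{L^{(j-1)}}\neq0$ and that $l_{ij}\ne0$ for some $i<j$. Then $A_{L^{(j)}}\ne0$, the coefficients of $F^{(j)}$ are regular at $t_j=\zeta^\mu$ for all integral $\mu$, and
\begin{equation}\label{step}
F^{(j-1)}=\sum_{w\in W}(-1)^w\,\chi_j^{w\cdot\lambda_j-\lambda_j}\,F^{(j)}\big|_{t_j=q^{w\cdot\lambda_j}}.
\end{equation}
\end{prop}

\begin{proof}
We first prove the corresponding identities for the series $Z^{(j)}$. Their coefficients are Laurent polynomials in the $t_i$, so we may assume that all weights are integral and use Proposition \ref{verma}.

Let $L_j$ be colored by a module $M$ with a submodule $M'$, and choose a weight basis of $M$ containing a basis of $M'$. By naturality of the braiding, a factor lying in $M'$ stays in $M'$ along its strand. The braid permutes the strands of $L_j$ cyclically. So a basis tensor contributes to the trace only if all its factors on $L_j$ lie in $M'$, or none does. (For knots this argument appears in \cite{FZ}.)

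For $j=1$ the first factor is the highest weight vector, so only the simple quotient contributes. Thus $Z^{(0)}=Z^{(1)}|_{t_1=q^{\lambda_1}}$.

For $j\ge2$, the trace in each weight is additive in $M$. Verma modules have finite length, and the Weyl character formula gives $[V_\lambda]=\sum_w(-1)^w[M_{w\cdot\lambda}]$ in the Grothendieck group. The twist is the same on all these modules. Comparing the factors $q^{\varphi}$ and the origins of the gradings,
\[ Z^{(j-1)}=\sum_w(-1)^w\,z^{n_j\hgt(\lambda_j-w\cdot\lambda_j)}\,\chi_j^{w\cdot\lambda_j-\lambda_j}\,Z^{(j)}\big|_{t_j=q^{w\cdot\lambda_j}}. \]

At $t_j=\zeta^\mu$ we have $t_j^{m_\gamma\gamma}=1$. So $D_{L^{(j)},m}$ does not vanish there: for $j=1$ because $A_{L_1}(1)=1$, and for $j\ge2$ by \eqref{torres}. Hence the denominators in Lemma \ref{mixed} remain nonzero when we set $z=1$ and specialize $t_j$, and the two operations commute.
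\end{proof}

\subsection{The colored invariants determine the ADO invariants}

\begin{lemma}\label{unique}
Let $\mathbb K\supset\C$ be a field, and let $t=(t^\mu)_{\mu\in Q}$ be one set of variables. Let $G\in\mathbb K(t)[[q-\zeta]]$ have coefficients regular at $t=\zeta^\mu$ for all integral $\mu$. Let $\chi:Q\to\mathbb K[[q-\zeta]]^\times$ be a character whose reduction $\bar\chi$ at $q=\zeta$ is injective. Then $G=0$ if either of the following holds for all dominant $\lambda$:
\[ \text{\rm(a)}\quad G(q^\lambda)=0,\qquad\qquad\text{\rm(b)}\quad\sum_w(-1)^w\chi^{w\cdot\lambda-\lambda}G(q^{w\cdot\lambda})=0. \]
\end{lemma}

\begin{proof}
Put $q=\zeta e^h$. We only use the $\lambda$ in the monoid generated by fixed positive multiples of the fundamental weights lying in $mQ$. For these, $q^{w\cdot\lambda}=\zeta^{w\rho-\rho}e^{h\,w\cdot\lambda}$. So each coefficient in $h$ of $G(q^{w\cdot\lambda})$ is a polynomial in $\lambda$.

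(a) The coefficient of $h^k$ in $G(q^\lambda)$ is a polynomial vanishing on a Zariski dense set, so it is zero. Its homogeneous part of degree $i$ is the degree $i$ Taylor term, in $\log t$, of the coefficient of $h^{k-i}$ in $G$. So $G=0$.

(b) Multiply by $\chi^\lambda$. The coefficient of $h^k$ becomes $\sum_w\bar\chi^{w\lambda}p_{w,k}(\lambda)$, where the polynomial $p_{w,k}$ comes from the term $w$. The characters $\lambda\mapsto\bar\chi^{w\lambda}$ of our monoid are distinct, so they are linearly independent over polynomials. Thus the term $w=1$ vanishes by itself, and we are in case (a).
\end{proof}

\begin{prop}\label{invert}
Let two braids have algebraically connected closures with the same linking numbers and the same colored invariants. Then they have the same series $F_{\beta,\zeta}$ for every $\zeta$.
\end{prop}

\begin{proof}
Renumber $L_2,\dots,L_\ell$ so that each $L_j$ has nonzero linking number with an earlier component. Then Proposition \ref{recursion} applies for all $j$. We show by induction on $j$ that the two braids have the same $F^{(j)}$, for all $\lambda_{j+1},\dots,\lambda_\ell$. For $j=0$ this is the hypothesis. For $j\geq1$, apply Lemma \ref{unique} to the difference of the two series, with $\mathbb K=\C(t_1,\dots,t_{j-1})$. Use (a) if $j=1$, and (b) with $\chi=\chi_j$ if $j\ge2$. The character $\bar\chi_j$ is injective, because it equals $\prod_{i<j}t_i^{l_{ij}\mu}$ up to a constant factor depending on $\mu$. Finally $F^{(\ell)}=F_{\beta,\zeta}$.
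\end{proof}

\begin{thm}\label{invariance}
If $A_L\neq0$, then $F_\beta$ depends only on the ordered oriented link $L$. We denote it by $F_L$.
\end{thm}

\begin{proof}
For algebraically connected links this follows from Proposition \ref{invert}. In general, choose a knot $L_{\ell+1}$ in the complement of $L$ having nonzero linking number with every component. Then $L^+=L\cup L_{\ell+1}$ is algebraically connected.

Let $\beta$ be any presentation of $L$. Alexander's braiding procedure \cite{Bi} moves only the edges that run backwards around the axis, so it braids $L_{\ell+1}$ without moving the closure of $\beta$. After moving the new strands to the right, we get a presentation of $L^+$ from which $\beta$ is obtained by deleting them. Give $L_{\ell+1}$ the trivial color. Then $F^{(\ell)}=F_{\beta,\zeta}$, and \eqref{step} with $j=\ell+1$ expresses this series in terms of $F_{L^+}$ and linking numbers. So it does not depend on $\beta$.
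\end{proof}

For $\mathfrak{sl}_2$ and $\zeta=1$ the constant term is $1/A_L$. So the normalization \eqref{alex} is independent of $\beta$, and hence so are $\mathcal H_L$ and all the $P_{\zeta,k}$.

\begin{thm}\label{determine}
Fix $\g$ and linking numbers with connected linking graph. For links with these linking numbers, the following data determine one another:
\begin{itemize}
\item[(i)] the colored invariants $J_L(\lambda_1,\dots,\lambda_\ell)$;
\item[(ii)] the unified invariant $F_L$;
\item[(iii)] the polynomials $ADO_{L,\zeta}$ and $D_{L,m}$, for all $\zeta$ and $m$.
\end{itemize}
For knots, the $D_{L,m}$ can be omitted from (iii).
\end{thm}

\begin{proof}
Proposition \ref{invert} shows that (i) determines (ii).

Suppose $F_L=F_{L'}$. The constant terms at $\zeta=1$ give $\prod_{\gamma>0}f(t^\gamma)=1$, where $f=A_L/A_{L'}$. Fix a simple root $\alpha$. For $\gamma\ne\alpha$, the point $t^\gamma=(t_1^\gamma,\dots,t_\ell^\gamma)$ is arbitrary once $t^\alpha$ is fixed. So $f(t^\gamma)$ has no zero or pole along a divisor depending only on $t^\alpha$. Therefore $f$ has no zero or pole in the torus, and it is a monomial. The product relation forces it to be a constant with $f^N=1$. Hence $D_{L,m}=D_{L',m}$ for all $m$, and the ADO invariants agree by Theorem \ref{factor}. So (ii) determines (iii).

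Finally, (iii) gives the constant term of each $F_{L,\zeta}$. Setting $q=\zeta$ in Proposition \ref{recursion}, we obtain the value of $F^{(0)}$ at every root of unity, and these values determine it. For a knot, $D_{L,m}=1$ at $t=\zeta^\lambda$, so this value is $ADO_{L,\zeta}(\zeta^\lambda)$.
\end{proof}

\paragraph{Application 1: the conjecture of Garoufalidis and Wheeler}~\medskip

The conjecture in \cite[\S1.5]{GW} asks, for each knot $K$, for an element of the Habiro ring of $\Z[t^{\pm1},\prod_{\gamma>0}A_K(t^\gamma)^{-1}]$ over $\Z[t^{\pm1}]$ that specializes to $J_K(\lambda)$ at $t=q^\lambda$ for all dominant $\lambda$. Use the variable $t^{1/m}$ of \cite{GW} as coordinate in the $m$-th component, as in \cite{FZ}. Their ring is then defined like $\mathcal H_K$, with $D_{K,m}$ replaced by $\prod_{\gamma>0}A_K(t^{m\gamma})$.

\begin{cor}\label{GWyes}
For every $\g$ and every knot $K$, $F_K$ is the unique element of $\mathcal H_K$ with $F_K|_{t=q^\lambda}=J_K(\lambda)$ for all dominant $\lambda$. In particular the conjecture holds in types $A$, $D$ and $E$.
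\end{cor}

\begin{proof}
Use Theorem \ref{factor}, Proposition \ref{recursion} and Lemma \ref{unique}(a). In simply laced types $m_\gamma=m$ for all $\gamma$.
\end{proof}

\paragraph{Application 2: recurrences}~\medskip

The transfer of recurrences in \cite{W} extends to every $\g$.

\begin{cor}
Suppose that $\sum_\nu a_\nu(q^\lambda,q)J_K(\lambda+\nu)=0$ for all dominant $\lambda$, where $\nu$ runs over finitely many dominant weights and $a_\nu\in\Z[t^{\pm1},q^{\pm1}]$. Then for every $\zeta$,
\[ \sum_\nu a_\nu(t,q)F_{K,\zeta}(q^\nu t)=0,\qquad \sum_\nu a_\nu(t,\zeta)ADO_{K,\zeta}(\zeta^\nu t)=0. \]
\end{cor}

\begin{proof}
The first identity follows from Lemma \ref{unique}(a). For the second, set $q=\zeta$ and note that $D_{K,m}(\zeta^\nu t)=D_{K,m}(t)$.
\end{proof}

\section{Some computations}\label{secComp}

We compute one example, then prove the negative parts of Results 2 and 3.

\paragraph{The Hopf link:}~\medskip

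Let $\beta=\sigma_1^2$. The definition of $c_i$ gives $c_i\iota_2(y)=t_i^{-|y|}\iota_1(y)$ and $\pr\,c_i\iota_1(y)=\iota_2(y)$. So the trace in degree $\mu$ is $t_1^{-\mu}$ times the rank of $B_\mu$. Hence
\[ F_L=\prod_{\gamma>0}\frac1{1-q^{-(\rho,\gamma)}t_1^{-\gamma}},\qquad F_L\big|_{q=\zeta}=\prod_{\gamma>0}\frac{\sum_{k<m_\gamma}\zeta^{-k(\rho,\gamma)}t_1^{-k\gamma}}{1-t_1^{-m_\gamma\gamma}}. \]
Here $A_L=1-s_1^{-1}$, and the second formula is the factorization of Theorem \ref{factor}.

\paragraph{The trefoil knot:}

\begin{prop}\label{GWno}
If $\g$ is not simply laced, the conjecture of Garoufalidis and Wheeler fails for the trefoil.
\end{prop}

\begin{proof}
Let $\alpha$ be a long simple root, and let $\zeta$ have order $m=d_\alpha\in\{2,3\}$. Then $m_\alpha=1$, so $(B/I)_\mu=0$ when $\mu$ is a positive multiple of $\alpha$.

Take $\beta=\sigma_1^3$. The entries of $c_1$ are polynomials in the $t^{-\alpha'}$, $\alpha'$ simple, and $c_1\iota_2(y)=t^{-|y|}\iota_1(y)$. So the trace of $\pr\,c_1^3$ in degree $\mu$ is $t^{-\mu}$ times such a polynomial. Hence $ADO_{K,\zeta}$ is a monomial times a polynomial in the $t^{-\alpha'}$ that becomes $1$ when $t^{-\alpha'}=0$ for all $\alpha'\ne\alpha$. In particular it does not vanish identically on the hypersurface $\Sigma=\{t^\alpha=e^{i\pi/3}\}$.

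We have $A_K(s)=s-1+s^{-1}$. So the factor $A_K(t^\alpha)$ of $D_{K,m}$ vanishes on $\Sigma$, and the constant term of $F_{K,\zeta}$ has a pole along $\Sigma$.

By Lemma \ref{unique}(a), a lift as in the conjecture would have $F_{K,\zeta}$ as its component at $\zeta$. But $\prod_\gamma A_K(t^{m\gamma})$ does not vanish identically on $\Sigma$. Indeed $t^\gamma$ is nonconstant on $\Sigma$ for $\gamma\neq\alpha$, while $A_K(e^{2i\pi/3})=-2$ and $A_K(-1)=-3$. This is a contradiction.
\end{proof}

\paragraph{Links with disconnected linking graph:}

\begin{prop}\label{sharp}
Let $\g=\mathfrak{sl}_2$, and fix linking numbers with disconnected linking graph. There are two links with these linking numbers, with nonzero Alexander polynomials and the same colored Jones polynomials, whose ADO invariants at $\zeta=-1$ differ by more than a unit.
\end{prop}

\begin{proof}
At $\zeta=-1$, the algebra $(B/I)^{\otimes n}$ is the exterior algebra on the $\iota_a(f_\alpha)$, and $c(\beta)$ acts by the exterior powers of $\psi(t^\alpha)$. This gives the classical identity $ADO_{L,-1}=A_L(t^\alpha)$.

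Realize each connected component of the linking graph by a link. Their Alexander polynomials are nonzero by \eqref{torres}. Join these links by connected sums with the two components of Whitehead links. We obtain $L$ with the given linking numbers and $A_L\neq0$.

Let $\mathcal S$ be a connected component of the graph not containing $1$, and let $L'$ be $L$ with the components in $\mathcal S$ reversed. The linking numbers are unchanged. So are the colored Jones polynomials, because the simple modules are self-dual. We have $A_{L'}(s)\doteq A_L(\bar s)$, where $\bar s$ inverts the variables in $\mathcal S$. If $A_L(\bar s)\not\doteq A_L(s)$, we are done.

Otherwise choose $j\in\mathcal S$, and tie an untwisted trefoil in a pair of parallel strands of $L_1$ and $L_j$. This keeps the linking numbers. By the satellite formula \cite{To}, it multiplies $A_L$ by $s_1s_j-1+(s_1s_j)^{-1}$. This factor is not invariant under $s_j\mapsto s_j^{-1}$, even up to a unit. So the new link and its reversal along $\mathcal S$ have the required properties.
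\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ADO} Y. Akutsu, T. Deguchi, T. Ohtsuki, Invariants of colored links, \emph{J. Knot Theory Ramifications} 1 (1992).
\bibitem{An} C. Anghel, Universal geometrical link invariants, arXiv:2505.18108.
\bibitem{BG} D. Bar-Natan, S. Garoufalidis, On the Melvin--Morton--Rozansky conjecture, \emph{Invent. Math.} 125 (1996).
\bibitem{Bi} J. Birman, \emph{Braids, links, and mapping class groups}, Princeton University Press, 1974.
\bibitem{DKP} C. De Concini, V. Kac, C. Procesi, Quantum coadjoint action, \emph{J. Amer. Math. Soc.} 5 (1992).
\bibitem{DP} C. De Concini, C. Procesi, Quantum groups, in \emph{Lecture Notes in Math.} 1565, Springer, 1993.
\bibitem{FZ} H. Fang, T. Zhou, Nonsymmetric Newton interpolation and relative Habiro lifts of type-$A$ knot invariants, arXiv:2611.35491.
\bibitem{GK} S. Garoufalidis, R. Kashaev, Multivariable knot polynomials from braided Hopf algebras with automorphisms, arXiv:2311.11528.
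\bibitem{GW} S. Garoufalidis, C. Wheeler, A lift of the colored Jones polynomial of a knot, arXiv:2603.01619.
\bibitem{GP} N. Geer, B. Patureau-Mirand, Topological invariants from nonrestricted quantum groups, \emph{Algebr. Geom. Topol.} 13 (2013).
\bibitem{G+} S. Gukov, P.-S. Hsin, H. Nakajima, S. Park, D. Pei, N. Sopenko, Rozansky--Witten geometry of Coulomb branches and logarithmic knot invariants, arXiv:2005.05347.
\bibitem{HL} K. Habiro, T. T. Q. L\^e, Unified quantum invariants for integral homology spheres associated with simple Lie algebras, \emph{Geom. Topol.} 20 (2016).
\bibitem{Ja} J. C. Jantzen, \emph{Lectures on quantum groups}, American Mathematical Society, 1996.
\bibitem{LV} D. L\'opez Neumann, R. van der Veen, Top coefficients of ADO invariants are Murasugi-sum multiplicative, arXiv:2610.08638.
\bibitem{MW} J. Martel, S. Willetts, Unified invariant of knots from homological braid action on Verma modules, arXiv:2112.15204.
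\bibitem{R1} L. Rozansky, The universal $R$-matrix, Burau representation, and the Melvin--Morton expansion of the colored Jones polynomial, \emph{Adv. Math.} 134 (1998).
\bibitem{R2} L. Rozansky, A contribution of a $U(1)$-reducible connection to quantum invariants of links I: $R$-matrix and Burau representation, arXiv:math/9806004.
\bibitem{To} G. Torres, On the Alexander polynomial, \emph{Ann. of Math.} 57 (1953).
\bibitem{W} S. Willetts, A unification of the ADO and colored Jones polynomials of a knot, \emph{Quantum Topol.} 13 (2022).
\end{thebibliography}
\end{document}
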